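\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Po}{{\mathtt P}_{\omega}}
\newcommand{\Eo}{{\mathtt E}_{\omega}}
\newcommand{\Qn}{Q_{\omega}^{n}}
\newcommand{\htau}{\hat{\tau}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\qed}{\hfill$\Box$\par\medskip}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\title{Random walks with unbounded jumps among random conductances:\\
a short proof of the conditional quenched CLT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gallesco and Popov showed that a random walk on~$\Z$ among ergodic
long-range conductances, conditioned to stay positive up to time~$n$,
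converges to the Brownian meander in almost every environment. We give
a short proof of their theorem. The main observation is that, although
its jumps are unbounded, the walk is very likely to visit one
prescribed site near $\eps\sqrt n$ soon after passing that level, both
with and without the conditioning. The strong Markov property at this
visit reduces the theorem to the ordinary invariance principle from
the origin, which we also prove. No uniform CLT is needed.
\\[.3cm] \textbf{Keywords:} random conductances, unbounded jumps,
Brownian meander, electrical networks, hitting probabilities
\\[.3cm] \textbf{AMS 2000 subject classifications:} 60J10, 60K37
\end{abstract}

\section{Introduction and results}
\label{s_intro}

This paper concerns a reversible random walk on~$\Z$ whose jumps, of
any length, are governed by a stationary ergodic family of
conductances. Start the walk at the origin and condition it to be
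positive during its first~$n$ steps. Gallesco and Popov~\cite{GP2}
proved that, in almost every environment, the rescaled path converges
to the \emph{Brownian meander}. Our aim is to give a much shorter proof
of this result, which is stated below as Theorem~\ref{Theocond}.

For sums of i.i.d.\ random variables, limit theorems of this type go
back to Belkin~\cite{Bel} and Iglehart~\cite{Igl}.
Bolthausen~\cite{Bol} found a short proof, in which the conditioned
path is read off the unconditioned one at a random time; this relies on
homogeneity in space. Null recurrent Markov chains were considered by
Durrett~\cite{Dur}, independent but not identically distributed steps
by Denisov, Sakhanenko and Wachtel~\cite{DSW} (see also~\cite{DW}), and
nearest-neighbor conductances on~$\Z^d$ in~\cite{GGPV}.

For the present model, the only proof we know of is that of~\cite{GP2}.
There, the walk is stopped when it first passes the level
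$\eps\sqrt n$. Its position at that time is random, and it is handled
by an estimate on the conditional exit distribution together with the
main theorem of~\cite{GP1}, a CLT that is uniform in the starting
point. Further estimates are obtained with three auxiliary environments
and a queueing system. The one-dimensional marginals of the limit are
then computed, and the criteria of~\cite{Dur} give the functional
statement.

We keep from~\cite{GP2} the plan of first bringing the walk to height
$\eps\sqrt n$, but we wait until it is \emph{exactly} at a prescribed
site~$m$ of that order. One electrical estimate shows that this takes
little extra time, and it serves twice. For the unconditioned walk, it
transfers the invariance principle from~$0$ to~$m$. For the conditioned
walk, it shows that the path is, with high probability, a negligible
initial piece followed by a conditioned walk started at~$m$. The
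convergence of the whole path follows at once, and none of the tools
listed in the previous paragraph is used.

Let us describe the model. An \emph{environment} is a family~$\omega$
of conductances $\omega_{x,y}=\omega_{y,x}\geq 0$, $x,y\in\Z$. Its
law~$\IP$ is assumed to be stationary and ergodic under the shifts
$(\theta_z\omega)_{x,y}=\omega_{x+z,y+z}$. With
$C_x=\sum_y\omega_{x,y}$, the walk~$X$ is the Markov chain with
transition probabilities $p_\omega(x,y)=\omega_{x,y}/C_x$. We write
$\Po^x$ and $\Eo^x$ for its law and expectation when $X_0=x$, and we
omit the superscript if $x=0$. The assumptions are those
of~\cite{GP2}.

\medskip\noindent
\textbf{Condition E.} For some $\kappa>0$, we have
$\IP[\omega_{0,1}\geq\kappa]=1$.

\medskip\noindent
\textbf{Condition K.} For some $K,\beta>0$ and all $y\geq0$, we have
$\IP[\omega_{0,y}\leq w(y)]=1$, where $w(y)=K/(1+y^{3+\beta})$.

\medskip
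By stationarity and symmetry, $\IP$-a.s.\ for all $x,y\in\Z$,
\begin{equation}
\label{bounds}
\omega_{x,x+1}\geq\kappa,\qquad \omega_{x,y}\leq w(|x-y|),
\qquad\text{where}\quad
K_0:=\sum_{y\in\Z}(1+y^2)\,w(|y|)<\infty .
\end{equation}
In particular, $\kappa\leq C_x\leq K_0$.

Given $\sigma>0$, let $Z^n=(Z^n(t),t\geq0)$ be the continuous function
that equals $X_k/(\sigma\sqrt n)$ at $t=k/n$ and is linear between
these times. Let~$W$ be a standard Brownian motion, with probability
and expectation denoted by~$P$ and~$E$. The value of~$\sigma$ is fixed
by the ordinary quenched invariance principle.

\begin{prop}
\label{QIP}
Under Conditions E and K, there is a nonrandom $\sigma\in(0,\infty)$
such that, for $\IP$-a.e.~$\omega$, the process $Z^n$ under $\Po$
converges in law to~$W$ in $C(\R_+)$.
\end{prop}

This standard fact is stated without proof as Theorem~1.1
of~\cite{GP1}, so we include a proof for completeness. Next, set
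\[
\htau=\inf\{k\geq1:X_k\leq0\},\qquad \Lambda_n=\{\htau>n\},\qquad
\Qn=\Po[\,\cdot\mid\Lambda_n],
\]
and let $\mu^n_\omega$ be the law of $(Z^n(t),0\leq t\leq1)$
under~$\Qn$. If $\lambda$ is the last zero of~$W$ in $[0,1]$, the
Brownian meander is the process
$W^+(s)=(1-\lambda)^{-1/2}|W(\lambda+s(1-\lambda))|$, $0\leq s\leq1$.

\begin{theo}
\label{Theocond}
Assume Conditions E and K. For $\IP$-a.e.~$\omega$, the measures
$\mu^n_\omega$ converge weakly on $C[0,1]$, as $n\to\infty$, to the law
of~$W^+$.
\end{theo}

The proof gives slightly more. Of the function~$w$ it uses only that
$K_0<\infty$. Moreover, the passage from Proposition~\ref{QIP} to
Theorem~\ref{Theocond} is deterministic: it applies to every single
environment that satisfies~\eqref{bounds} and in which $Z^n$ converges
in law to~$W$ under~$\Po$.

Section~\ref{s_aux} contains four lemmas, from which
Theorem~\ref{Theocond} is deduced in Section~\ref{s_proof}.
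Proposition~\ref{QIP} is proved, independently of these sections, in
Section~\ref{s_QIP}. The constants $K_0,\dots,K_3$ are positive, depend
only on $\kappa$ and~$w$, and keep their values throughout.

\section{Auxiliary results}
\label{s_aux}

In this section and the next, we fix an environment for
which~\eqref{bounds} and the convergence in Proposition~\ref{QIP} hold.
For $B\subset\Z$ and $m\geq1$, let
\[
\tau_B=\inf\{k\geq0:X_k\in B\},\qquad
\tau^+_B=\inf\{k\geq1:X_k\in B\},\qquad
\htau_m=\tau_{[m,\infty)},
\]
and write $\tau_z,\tau_z^+$ when $B=\{z\}$. Thus $\htau_m$ is the time
at which the walk reaches or passes the level~$m$, while $\tau_m$ is
the time at which it visits the site~$m$.

\subsection{Hitting a prescribed site}

We begin with a classical fact about electrical networks
(cf.~\cite{LP}): no edge carries more than the total current. By
Condition~E, this makes the voltage a Lipschitz function.

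\begin{lm}
\label{Lip}
Let $B,D\subset\Z$ be disjoint and nonempty, with
$\Z\setminus(B\cup D)$ finite. Put
\[
u(x)=\Po^x[\tau_D<\tau_B],\qquad
I=\sum_{a\in B}\sum_{b\in\Z}\omega_{a,b}\,u(b),
\]
and suppose that $I<\infty$. Then $|u(x)-u(y)|\leq I|x-y|/\kappa$ for
all $x,y\in\Z$.
\end{lm}

\noindent\textit{Proof.}
We may assume that $y=x+1$ and $u(x)\neq u(y)$. The set
$U=\{a:u(a)\leq u(x)\wedge u(y)\}$ contains~$B$ and is disjoint
from~$D$. Since $u$ vanishes on~$B$ and is harmonic on the finite set
$U\setminus B$,
\[
I=\sum_{a\in U}\sum_{b\in\Z}\omega_{a,b}\big(u(b)-u(a)\big)
 =\sum_{a\in U}\sum_{b\notin U}\omega_{a,b}\big(u(b)-u(a)\big).
\]
Here the first sum converges absolutely, and its terms with $b\in U$
cancel in pairs. The terms of the second sum are nonnegative, and one
of them is $\omega_{x,y}|u(x)-u(y)|\geq\kappa|u(x)-u(y)|$.
\qed

\begin{lm}
\label{Hit}
There is $K_1$ such that, for all $x,z\in\Z$ and all integers
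$r\geq1$,
\[
\Po^x\big[X\text{ leaves }(z-r,z+r)\text{ before visiting }z\big]
\leq K_1\frac{|x-z|}{r}.
\]
In particular, the walk is recurrent.
\end{lm}

\noindent\textit{Proof.}
Apply Lemma~\ref{Lip} with $B=\{z\}$ and $D=\{y:|y-z|\geq r\}$. The
probability to be bounded is $u(x)\leq I|x-z|/\kappa$, and
$I=C_z\Po^z[\tau_D<\tau_z^+]$. By the Dirichlet principle
(\cite{Lig}, Chapter~II, Theorem~6.1),
$I\leq\frac12\sum_{a,b}\omega_{a,b}(f(a)-f(b))^2$ for every
$f:\Z\to[0,1]$ with $f(z)=0$ and $f=1$ on~$D$. As in the proof of
recurrence in~\cite{GP1}, take $f(a)=1\wedge(|a-z|/r)$. This gives
\[
I\leq\sum_{a:|a-z|<r}\ \sum_{b}\omega_{a,b}\frac{(a-b)^2}{r^2}
\leq\frac{2K_0}{r}.
\]
The walk a.s.\ leaves every finite set, so letting $r\to\infty$ yields
$\Po^x[\tau_z=\infty]=0$.
\qed

This is enough to move the starting point in the invariance principle.

\begin{lm}
\label{Move}
Let $\eps>0$ and $m=\lfloor\eps\sigma\sqrt n\rfloor$. Under $\Po^m$,
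the process $Z^n$ converges in law to $\eps+W$ as $n\to\infty$.
\end{lm}

\noindent\textit{Proof.}
By Skorokhod's representation theorem, we can construct~$W$ and, for
each~$n$, a copy of the walk started at~$0$, so that $Z^n\to W$ locally
uniformly a.s. Hitting times of the walk refer to the $n$th copy. Let
$H_b$ be the hitting time of $b>0$ by~$W$. Since $W$ a.s.\ exceeds~$b$
immediately after~$H_b$, we have $\htau_{l_n}/n\to H_b$ a.s.\ whenever
$l_n/(\sigma\sqrt n)\to b$. In particular,
$Z^n(\htau_m/n)\to W(H_\eps)=\eps$, that is, the overshoot
$\Delta_n=X_{\htau_m}-m$ is a.s.\ $o(\sqrt n)$.

Fix $\eta>0$ and let $r=\lfloor\eta\sigma\sqrt n\rfloor$. By the strong
Markov property at time~$\htau_m$ and Lemma~\ref{Hit},
\[
\Po[\htau_{m+r}<\tau_m]\leq\Eo\big[1\wedge(K_1\Delta_n/r)\big]
\longrightarrow0 .
\]
So $\htau_m\leq\tau_m\leq\htau_{m+r}$ with probability tending to~$1$.
Divided by~$n$, these two bounds converge to $H_\eps$ and
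$H_{\eps+\eta}$, and $H_{\eps+\eta}\to H_\eps$ a.s.\ as
$\eta\downarrow0$. Hence $\tau_m/n\to H_\eps$ in probability, and
therefore
\[
Z^n(\tau_m/n+\cdot)\longrightarrow W(H_\eps+\cdot)
\]
locally uniformly, in probability. By the strong Markov property, the
left-hand side has the law of $Z^n$ under~$\Po^m$, and the right-hand
side has the law of $\eps+W$.
\qed

\subsection{Crossing probabilities and exit times}

For $m\geq1$, define
\[
A_m=\{\htau_m<\htau\},\qquad \rho_m=\htau\wedge\htau_{2m}.
\]
Note that $\rho_m\neq\tau_m$, because $X_{\rho_m}\notin(0,2m)$. Parts
(i) and (ii) of the next lemma are the counterparts of Lemmas~2.2
and~2.3 of~\cite{GP2}. Part~(iii) says that a walk which passes the
level~$m$ while staying positive is unlikely to miss the site~$m$.

\begin{lm}
\label{Cross}
There are $K_2$ and $K_3$ such that
\begin{itemize}
\item[(i)] $\Po[A_m]\geq K_2/m$ for all large~$m$;
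\item[(ii)] $\Eo[\rho_m]\leq K_3m$ for all $m\geq1$;
\item[(iii)] $\Po[A_m,\ \rho_m<\tau_m]=o(1/m)$ as $m\to\infty$.
\end{itemize}
\end{lm}

\noindent\textit{Proof.}
Put $\bar w(j)=\sum_{k\geq j}w(k)$. By~\eqref{bounds},
$\sum_{j\geq1}j\bar w(j)\leq K_0$.

(i) Apply Lemma~\ref{Lip} with $B=(-\infty,0]$ and $D=[m,\infty)$, for
which $I\leq\sum_{y\geq1}\bar w(y)u(y)<\infty$. We get
$u(y)\leq Iy/\kappa$ for all $y\geq1$, and the case $y=m$ shows that
$I\geq\kappa/m$. Choose $L\geq1$ such that
$\sum_{y>L}y\bar w(y)\leq\kappa/2$. Then
\[
I\leq\sum_{y=1}^L\bar w(y)u(y)+\frac{I}{\kappa}\sum_{y>L}y\bar w(y)
\leq K_0\max_{1\leq y\leq L}u(y)+\frac I2 ,
\]
so $u(y)\geq\kappa/(2K_0m)$ for some $y\in[1,L]$. The walk begins with
the steps $0\to1\to\dots\to y$ with probability at least
$(\kappa/K_0)^L$. Thus $\Po[A_m]\geq(\kappa/K_0)^Lu(y)$ for $m>L$,
which proves~(i).

(ii) Let $g(x)=\sum_{k\geq0}\Po[X_k=x,\ k<\htau]$, so that $g(0)=1$.
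For $x\geq1$, reversing the path gives
\[
C_0\Po[X_k=x,\ k<\htau]\leq C_0\Po[X_k=x,\ k<\tau_0^+]
=C_x\Po^x[\tau_0=k].
\]
Summing over~$k$, we obtain the familiar bound
\begin{equation}
\label{green}
g(x)\leq C_x/C_0,\qquad x\geq0 .
\end{equation}
Hence $\Eo[\rho_m]\leq\sum_{x=0}^{2m-1}g(x)\leq 2mK_0/\kappa$.

(iii) For $j\geq1$, let $a_m(j)=\Po[A_m,\ X_{\htau_m}=m+j]$.
Decomposing according to the jump made at time~$\htau_m$ and
using~\eqref{green}, we find
\[
a_m(j)\leq\sum_{x=0}^{m-1}g(x)\,p_\omega(x,m+j)
\leq\frac1{C_0}\sum_{x<m}\omega_{x,m+j}\leq\frac{\bar w(j)}{\kappa}.
\]
Also, $a_m(j)\leq\Po[A_m]\to0$ as $m\to\infty$, since $\htau<\infty$
a.s.\ by recurrence. On~$A_m$, the time $\rho_m$ is the first time
$k\geq\htau_m$ at which $X_k\notin(0,2m)$. So the strong Markov
property at~$\htau_m$ and Lemma~\ref{Hit} with $z=r=m$ give
\[
m\,\Po[A_m,\ \rho_m<\tau_m]\leq K_1\sum_{j\geq1}j\,a_m(j),
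\]
and the right-hand side tends to~$0$ by dominated convergence.
\qed

\section{Proof of Theorem~\ref{Theocond}}
\label{s_proof}

Let $W^\eps$ be the process $(\eps+W(t),0\leq t\leq1)$ conditioned to
be positive on $[0,1]$. The only property of the meander that we need
is the following one, due to Durrett, Iglehart and Miller
(\cite{DIM}, Theorem~2.1):
\begin{equation}
\label{meander}
W^\eps\text{ converges in law to }W^+\text{ in }C[0,1]
\text{ as }\eps\downarrow0 .
\end{equation}

Fix $\eps\in(0,1)$, and put $\delta=\sqrt\eps$ and
$m=\lfloor\eps\sigma\sqrt n\rfloor$. The law of $\min_{[0,t]}W$ has no
atoms. Therefore Lemma~\ref{Move} and the reflection principle show
that, as $n\to\infty$,
\begin{gather}
\label{surv}
\Po^m[\Lambda_{\lfloor tn\rfloor}]\longrightarrow
q(t):=P\big[|W(1)|<\eps/\sqrt t\,\big]\qquad\text{for each }t>0,\\
\label{cond}
Z^n\text{ under }\Po^m[\,\cdot\mid\Lambda_n]
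\text{ converges in law to }W^\eps\text{ in }C[0,1].
\end{gather}
Note that $q(1)\geq\eps/3$. Also,
$q(1)/q(1-\delta)\geq\sqrt{1-\delta}\geq1-\delta$, because
$s\mapsto P[|W(1)|<s]$ is concave on~$\R_+$ and vanishes at~$0$.

\medskip
First, we show that the conditioned walk visits~$m$ early. Consider the
event
\[
G=\{\tau_m<\rho_m,\ \tau_m\leq\delta n\}.
\]
By parts (i) and (iii) of Lemma~\ref{Cross},
$\Po[\tau_m<\rho_m]\geq(K_2-o(1))/m$. The strong Markov property gives
$\Po[\Lambda_n]\geq\Po[\tau_m<\rho_m]\,\Po^m[\Lambda_n]$, and so,
by~\eqref{surv},
\begin{equation}
\label{lower}
\liminf_{n\to\infty}m\,\Po[\Lambda_n]\geq K_2\eps/3 .
\end{equation}
On $\Lambda_n\cap\{\rho_m\leq\delta n\}$ we have
$\rho_m=\htau_{2m}<\htau$, so that $A_m$ occurs; if moreover
$\tau_m<\rho_m$, then $G$ occurs. Hence, by Markov's inequality and
parts (ii) and (iii) of Lemma~\ref{Cross},
\[
m\,\Po[\Lambda_n\setminus G]
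\leq m\,\Po[\rho_m>\delta n]+m\,\Po[A_m,\ \rho_m<\tau_m]
\leq\frac{K_3\sigma^2\eps^2}{\delta}+o(1).
\]
Dividing by~\eqref{lower} and recalling that $\eps=\delta^2$, we obtain
\begin{equation}
\label{early}
\liminf_{n\to\infty}\Qn[G]\geq1-\gamma\delta,
\qquad\text{where }\gamma=3K_3\sigma^2/K_2 .
\end{equation}

Next, we require the walk to stay positive for a full $n$ steps
after~$\tau_m$. Let
\[
G'=G\cap\{X_{\tau_m+k}>0\text{ for }k=1,\dots,n\}\subset\Lambda_n .
\]
The event $G$ is determined by the path up to time~$\tau_m$, so
\[
\Po[G']=\Po[G]\,\Po^m[\Lambda_n],\qquad
\Po[G\cap\Lambda_n]\leq
\Po[G]\,\Po^m[\Lambda_{\lfloor(1-\delta)n\rfloor}].
\]
Together with~\eqref{surv} and~\eqref{early}, this gives
\begin{equation}
\label{good}
\liminf_{n\to\infty}\Qn[G']
\geq\frac{q(1)}{q(1-\delta)}\liminf_{n\to\infty}\Qn[G]
\geq1-(\gamma+1)\delta .
\end{equation}

Finally, we discard the initial piece of the path. Put
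$\tilde Z^n(t)=Z^n(\tau_m/n+t)$ for $0\leq t\leq1$. By the strong
Markov property, the law of $\tilde Z^n$ under $\Po[\,\cdot\mid G']$ is
exactly the law that appears in~\eqref{cond}. For $f\in C[0,1]$, write
$\osc_\delta f=\sup_{|s-t|\leq\delta}|f(s)-f(t)|$. On~$G'$,
\begin{equation}
\label{close}
\sup_{0\leq t\leq1}|Z^n(t)-\tilde Z^n(t)|
\leq\eps+\osc_\delta\tilde Z^n .
\end{equation}
Indeed, $s:=\tau_m/n\leq\delta$. For $t\geq s$ we have
$Z^n(t)=\tilde Z^n(t-s)$. For $t\leq s$ we have
$|Z^n(t)-\tilde Z^n(0)|\leq\eps$, because the walk stays in $[0,2m]$ up
to time~$\tau_m$, and
$|\tilde Z^n(0)-\tilde Z^n(t)|\leq\osc_\delta\tilde Z^n$.

Let $F:C[0,1]\to[0,1]$ be $1$-Lipschitz. Since $G'\subset\Lambda_n$,
\[
\big|\Eo[F(Z^n)\mid\Lambda_n]-\Eo[F(Z^n)\mid G']\big|\leq1-\Qn[G'].
\]
Combining this with~\eqref{good}, \eqref{close} and~\eqref{cond}, we
arrive at
\[
\limsup_{n\to\infty}\big|\Eo[F(Z^n)\mid\Lambda_n]-E[F(W^\eps)]\big|
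\leq(\gamma+1)\delta+\eps+E[1\wedge\osc_\delta W^\eps].
\]
Now let $\eps\downarrow0$. By~\eqref{meander},
$E[F(W^\eps)]\to E[F(W^+)]$. For the same reason, the upper limit of
the last term is at most $E[1\wedge\osc_\eta W^+]$ for every $\eta>0$,
and hence is zero. Thus $\Eo[F(Z^n)\mid\Lambda_n]\to E[F(W^+)]$. Such
functions~$F$ determine weak convergence, so Theorem~\ref{Theocond} is
proved.
\qed

\section{Proof of Proposition~\ref{QIP}}
\label{s_QIP}

We follow the usual corrector method (see~\cite{KV} and the
survey~\cite{Bis}), which is brief in dimension one. Write
$\langle\cdot\rangle$ for the expectation under~$\IP$. For
$\xi\in L^2(\IP)$, define $\varphi_\xi(x)=\varphi_\xi(\omega,x)$ by
$\varphi_\xi(0)=0$ and
$\varphi_\xi(x+1)-\varphi_\xi(x)=\xi(\theta_x\omega)$. Then
\begin{equation}
\label{cocycle}
\varphi_\xi(\omega,x+y)-\varphi_\xi(\omega,x)
=\varphi_\xi(\theta_x\omega,y),
\end{equation}
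and $\langle\varphi_\xi(y)^2\rangle\leq y^2\langle\xi^2\rangle$.
By~\eqref{bounds}, the bilinear form
$\mathcal D(\xi,\zeta)
=\langle\sum_y\omega_{0,y}\varphi_\xi(y)\varphi_\zeta(y)\rangle$
satisfies
$\kappa\langle\xi^2\rangle\leq\mathcal D(\xi,\xi)
\leq K_0\langle\xi^2\rangle$, so it is an equivalent scalar product
on~$L^2(\IP)$. Let $\xi$ minimize $\mathcal D(\xi,\xi)$ on the closed
affine subspace $\{\langle\xi\rangle=1\}$, and put
$\varphi=\varphi_\xi$ and
$\sigma^2=\mathcal D(\xi,\xi)/\langle C_0\rangle\in(0,\infty)$.

For bounded~$f$, the function $\zeta=f\circ\theta_1-f$ has mean zero,
and $\varphi_\zeta(y)=f\circ\theta_y-f$. Stationarity
and~\eqref{cocycle} give
$\langle\omega_{0,y}\varphi(y)f\circ\theta_y\rangle
=-\langle\omega_{0,-y}\varphi(-y)f\rangle$. Hence, by minimality,
\[
0=\mathcal D(\xi,\zeta)
=-2\Big\langle f\sum_y\omega_{0,y}\varphi(y)\Big\rangle .
\]
As $f$ is arbitrary, $\sum_y\omega_{0,y}\varphi(y)=0$ a.s.
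By~\eqref{cocycle}, $\varphi(\omega,\cdot)$ is therefore harmonic for
$\IP$-a.e.~$\omega$.

The Markov chain $(\theta_{X_k}\omega)_{k\geq0}$ has the reversible law
$C_0\,d\IP/\langle C_0\rangle$, which is equivalent to~$\IP$. This
chain is ergodic: if a bounded function~$f$ is invariant under its
transition operator, then
$\langle\sum_y\omega_{0,y}(f\circ\theta_y-f)^2\rangle=0$, so
$f\circ\theta_1=f$ by Condition~E, and $f$ is a.s.\ constant. Let
$M_k=\varphi(\omega,X_k)$ and $d_k=M_{k+1}-M_k$. By stationarity,
$\langle C_0\Eo[d_k^2]\rangle=\mathcal D(\xi,\xi)<\infty$, so $M$ is a
square integrable martingale under~$\Po$ for a.e.~$\omega$. By the
ergodic theorem, a.s.\ for every integer $l\geq0$,
\[
\frac1n\sum_{k<n}
\Eo\big[d_k^2\,\mathbf 1\{|d_k|>l\}\bigm|X_0,\dots,X_k\big]
\longrightarrow\frac{1}{\langle C_0\rangle}
\Big\langle\sum_y\omega_{0,y}\varphi(y)^2\,
\mathbf 1\{|\varphi(y)|>l\}\Big\rangle .
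\]
The limit equals $\sigma^2$ for $l=0$ and tends to~$0$ as
$l\to\infty$. So the averaged conditional variances tend to~$\sigma^2$,
and the left-hand side tends to~$0$ when $l$ is replaced by
$\eta\sqrt n$, for any $\eta>0$. Under these two conditions, the
Lindeberg--Feller theorem for martingales (\cite{DurBook},
Theorem~7.7.3) states that the linear interpolation of
$k/n\mapsto M_k/(\sigma\sqrt n)$ converges in law to~$W$ on $[0,1]$. By
scaling, it does so on every bounded interval.

Lastly, the ergodic theorem for~$\theta_1$ gives
$\varphi(x)/x\to\langle\xi\rangle=1$ a.s.\ as $|x|\to\infty$. So for
each $\eta>0$ there is $c=c(\eta,\omega)<\infty$ such that
$|X_k-M_k|\leq\eta|M_k|+c$ for all~$k$. It follows that
$n^{-1/2}\max_{k\leq Tn}|X_k-M_k|\to0$ in $\Po$-probability for every
$T>0$, and $Z^n$ converges in law to~$W$.
\qed

\begin{thebibliography}{99}

\bibitem{Bel} B.~Belkin.
An invariance principle for conditioned recurrent random walk attracted
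to a stable law.
\emph{Z. Wahrsch. Verw. Gebiete} \textbf{21} (1972), 45--64.

\bibitem{Bis} M.~Biskup.
Recent progress on the random conductance model.
\emph{Probab. Surv.} \textbf{8} (2011), 294--373.

\bibitem{Bol} E.~Bolthausen.
On a functional central limit theorem for random walks conditioned to
stay positive.
\emph{Ann. Probab.} \textbf{4} (1976), 480--485.

\bibitem{DSW} D.~Denisov, A.~Sakhanenko and V.~Wachtel.
First-passage times for random walks with nonidentically distributed
increments.
\emph{Ann. Probab.} \textbf{46} (2018), 3313--3350.

\bibitem{DW} D.~Denisov and V.~Wachtel.
Fluctuations of discrete-time random walks.
arXiv:2602.18081 (2026).

\bibitem{Dur} R.~Durrett.
Conditioned limit theorems for some null recurrent Markov processes.
\emph{Ann. Probab.} \textbf{6} (1978), 798--828.

\bibitem{DurBook} R.~Durrett.
\emph{Probability: Theory and Examples}, 3rd edition.
Brooks/Cole, 2005.

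\bibitem{DIM} R.~T.~Durrett, D.~L.~Iglehart and D.~R.~Miller.
Weak convergence to Brownian meander and Brownian excursion.
\emph{Ann. Probab.} \textbf{5} (1977), 117--129.

\bibitem{GGPV} C.~Gallesco, N.~Gantert, S.~Popov and M.~Vachkovskaia.
A conditional quenched CLT for random walks among random conductances
on~$\Z^d$.
arXiv:1108.5616 (2011).

\bibitem{GP1} C.~Gallesco and S.~Popov.
Random walks with unbounded jumps among random conductances~I: Uniform
quenched CLT.
arXiv:1210.0951 (2012).

\bibitem{GP2} C.~Gallesco and S.~Popov.
Random walks with unbounded jumps among random conductances~II:
Conditional quenched CLT.
arXiv:1210.0591 (2012). An earlier version, combined with~\cite{GP1},
is arXiv:1011.1196.

\bibitem{Igl} D.~L.~Iglehart.
Functional central limit theorems for random walks conditioned to stay
positive.
\emph{Ann. Probab.} \textbf{2} (1974), 608--619.

\bibitem{KV} C.~Kipnis and S.~R.~S.~Varadhan.
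Central limit theorem for additive functionals of reversible Markov
processes and applications to simple exclusions.
\emph{Comm. Math. Phys.} \textbf{104} (1986), 1--19.

\bibitem{Lig} T.~M.~Liggett.
\emph{Interacting Particle Systems}. Springer, 1985.

\bibitem{LP} R.~Lyons and Y.~Peres.
\emph{Probability on Trees and Networks}.
Cambridge University Press, 2016.

\end{thebibliography}

\end{document}
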